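\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Crit}{\mathrm{Crit}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The Linking Filtration via Sign Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fixed points of a compactly supported Hamiltonian diffeomorphism of the plane are the critical points of a generating function. Morabito showed that their linking numbers, completed on the diagonal by means of the Conley--Zehnder index, filter the tensor square of the Morse complex. We give a short proof of this theorem. Le Calvez's dominated splitting and the asymptotic analysis of gradient lines are replaced by one observation: a vanishing coordinate can be perturbed to have either sign. Every property of linking numbers that we need is proved directly.
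\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

Equip the plane with the symplectic form $\omega=dx\wedge dy$. A compactly supported time-dependent function $H_t$ defines a vector field by $\iota_{X_t}\omega=-dH_t$, hence an isotopy $(\varphi_t)_{t\in[0,1]}$ and a Hamiltonian diffeomorphism $\varphi=\varphi_1$. The orbits of two distinct fixed points $p,q$ form a braid, which has a linking number $\lk(p,q)$. Fixed points are also the critical points of a generating function, and so they generate a Morse complex. The following theorem relates the two structures. Its terms are recalled in Section~\ref{sec:pre}.

\begin{thm}[Morabito {\cite[Theorem 1.2]{Mor}}]\label{thm:main}
Let $\varphi$ be a compactly supported Hamiltonian diffeomorphism of $\R^2$, non-degenerate in the interior of its support, and let $S:\R^2\times\R^k\to\R$ be any generating function quadratic at infinity for $\varphi$. There are a non-degenerate quadratic form $Q$ on some $\R^l$ and a Riemannian metric $g$ on $\R^{2+k+l}$ such that $(S\oplus Q,g)$ is Palais--Smale and Morse--Smale, and
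\[
I(p\otimes q):=\begin{cases}\frac12\lk(p,q)&p\neq q,\\[2pt]
-\left\lceil \CZ(p)/2\right\rceil&p=q\end{cases}
\]
defines an increasing filtration of $CM(S\oplus Q,g;\Z)\otimes CM(S\oplus Q,g;\Z)$.
\end{thm}

The proof in \cite{Mor} imports two results of Le Calvez: the strict monotonicity of a discrete winding number $L$ along a gradient flow, and a dominated splitting for that flow. To treat the diagonal, it then analyses the limiting direction of the difference of two gradient lines, orders the eigenvalues of the Hessian by winding number, and counts dimensions in two parity cases.

We keep the function $L$, and Morabito's reduction to one explicit generating function, but use none of the ingredients just listed. For each critical point $r$, the number $L(u-r)$ is a count of signs, defined for $u$ outside a closed set which we call the wall of $r$. The proof has three steps.
\begin{enumerate}
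\item A gradient line in general position crosses a wall only in the direction that increases $L$. This settles the terms off the diagonal.
\item Suppose $r$ has Morse index $d$. Near any point of its stable manifold starts an orbit on which, at some time, $d$ coordinates of $u-r$ vanish. We are free to choose their signs, and the resulting bound on $L$ is exactly $-\CZ(r)/2$. This settles the diagonal.
\item The first two steps constrain the metric only on the walls. A generic perturbation away from the walls is Morse--Smale.
\end{enumerate}
We quote the uniqueness theorem and the index formula for generating functions, as \cite{Mor} does, together with two textbook tools: the inclination lemma and the Sard--Smale transversality argument. None of these concerns linking or is special to dimension two.

Section~\ref{sec:pre} states the quoted results. Section~\ref{sec:setup} constructs the explicit generating function and the function $L$. Section~\ref{sec:proof} carries out the three steps.

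\subsection{Relations to other work}

The function $h$ of Section~\ref{sec:setup} is a discrete action in the manner of Chaperon \cite{Cha}. Its twist property, the staircase loops and the function $L$ are due to Le Calvez \cite{LC91,LC99}. So are Lemma~\ref{lem:link} and, in a stronger form for the Euclidean metric, Lemma~\ref{lem:mono}. The plan of proving the theorem for such a function and transporting it by uniqueness is taken from \cite{Mor}. That paper also reproves a braid stability theorem of Alves and Meiwes, which we do not discuss.

Sign counts are classical Lyapunov functions for tridiagonal systems; see Smillie \cite{Smi} and Fusco--Oliva \cite{FO}. Cheng and Zhou \cite{CZ} recently obtained generic Morse--Smale results for related cyclic systems, using a spectral decomposition. Bounds like Lemma~\ref{lem:diag} are known for parabolic equations (Brunovsk\'y--Fiedler \cite{BF}) and for holomorphic curves (Hofer--Wysocki--Zehnder \cite{HWZ}), where they come from eigenfunction asymptotics. Assigning signs to the zero entries of a vector is an old device of oscillation theory \cite{GK}. Our contribution is to combine this device with the inclination lemma, which removes the spectral theory, and to perturb the metric away from the walls. For linking and braids in Floer theory, see Connery-Grigg \cite{CG} and Grunder \cite{Gru}.

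\section{Technical prerequisites}\label{sec:pre}
\subsection{Linking numbers}

For fixed points $p\ne q$, the integer $\frac12\lk(p,q)$ is the counterclockwise winding number about $0$ of the loop $t\mapsto\varphi_t(p)-\varphi_t(q)$. This is the normalisation of \cite{Mor}, in which a full twist has $\lk=2$. It is symmetric in $p$ and $q$.

\subsection{Generating functions quadratic at infinity}

Represent the graph of $\varphi$ by the Lagrangian submanifold
\begin{equation}\label{eq:graph}
\Gamma_\varphi=\{(x,Y;\,Y-y,\,x-X)\mid (X,Y)=\varphi(x,y)\}\subset T^*\R^2 .
\end{equation}
A function $S(z,\xi)$ on $\R^2\times\R^k$ \emph{generates} $\varphi$ if $0$ is a regular value of $\partial_\xi S$ and $(z,\xi)\mapsto(z,\partial_zS)$ maps $\{\partial_\xi S=0\}$ diffeomorphically onto $\Gamma_\varphi$. Critical points of $S$ then correspond bijectively to the fixed points over which they lie, and we identify the two. The two notions of non-degeneracy agree.

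We call $S$ \emph{quadratic at infinity} (a GFQI) if outside a compact set it equals a fibrewise non-degenerate quadratic form. If $\sigma(S)$ is the index of this form, the Conley--Zehnder index of a non-degenerate fixed point is
\begin{equation}\label{eq:CZ}
\CZ(p)=\Ind_S(p)-\sigma(S)-1 .
\end{equation}
This is Viterbo's index formula \cite{Vit87}, normalised as in \cite{Mor}. A \emph{gauge equivalence} is a diffeomorphism commuting with the projections to $\R^2$.

\begin{thm}[Viterbo \cite{Vit92}, Th\'eret \cite{The}]\label{thm:unique}
If $S$ and $S'$ are GFQIs for $\varphi$, then $S\oplus Q=(S'\oplus Q')\circ\Psi$ for some non-degenerate quadratic forms $Q,Q'$ and some gauge equivalence $\Psi$.
\end{thm}

The published statement concerns Hamiltonian deformations of the zero section over a closed manifold, and allows an additive constant. As usual, one applies it over $\R^2\cup\{\infty\}$ and restricts to $\R^2$; see \cite[Sections 2.1--2.2]{San}. Quadratic forms over $\R^2$ are made independent of $z$ by a linear gauge equivalence. The constant is $0$ because both functions vanish at the critical point over $\infty$.

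\begin{rem}
The sign in \eqref{eq:graph} is that of \cite{San}. It is also that of the derivatives computed in \cite[Section 3.3]{Mor} for the function used there, although the general definition in \cite{Mor} displays the opposite sign. Replacing $S$ by $-S$ reverses gradient lines and negates \eqref{eq:CZ}. Lemmas~\ref{lem:mono} and~\ref{lem:diag}, and hence the theorem, then hold with windings counted clockwise.
\end{rem}

\subsection{Morse theory}\label{sec:morse}

Every GFQI has a non-compact set of degenerate critical points at level $0$. Following \cite[Section 2.3.2]{Mor}, $CM(S,g;\Z)$ therefore denotes the family of Morse complexes in action windows $(a,b)$ with $ab>0$, away from the degenerate critical points. A gradient line between two generators stays in the window, so perturbing $S$ near level $0$ has no effect on the complex. Accordingly, \emph{Palais--Smale} refers to all levels other than $0$. \emph{Morse--Smale} means that $W^u(p)\pitchfork W^s(q)$ for all non-degenerate critical points $p,q$. Gradient lines and invariant manifolds always refer to the negative gradient.

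On a chain of the tensor complex, $I$ is the minimum of its values on the generators that occur, and $I(0)=+\infty$. It is an \emph{increasing filtration} if $I(\partial c)\ge I(c)$ for all $c$. Since $I$ is symmetric and $\partial(p\otimes r)=\partial p\otimes r\pm p\otimes\partial r$, the following property implies this in all windows at once.
\begin{itemize}
\item[$(\star)$] If a gradient line runs from $p$ to $q$, where $p\neq q$ are non-degenerate critical points, then $I(p\otimes r)\le I(q\otimes r)$ for every critical point $r$.
\end{itemize}
We shall prove $(\star)$ with no hypothesis on $\varphi$ other than compact support. We use the inclination lemma in the following weak form, obtained by applying it to the time $-1$ map.

\begin{lem}[{\cite{Pal}, \cite[Section 5.7]{BS}}]\label{lem:incl}
Let $r$ be a hyperbolic rest point of a smooth flow $\theta^t$ on $\R^N$, and let $V$ be a linear complement of $T_rW^u(r)$. If an open set $U$ meets $W^s(r)$, then $\theta^T(U)$ meets $r+V$ for some $T>0$.
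\end{lem}

We also use the standard transversality criterion (\cite[Chapter 2]{Sch}, \cite[Section 10.1]{AD}). Let $p\ne q$ be non-degenerate critical points of a function $h$ on $\R^N$. Let $g_\lambda$ be metrics depending smoothly on $\lambda$ in an open subset of a separable Hilbert space. On $W^{1,2}$ paths from $p$ to $q$ set
\[
\mathcal F(\lambda,u)=\dot u+\nabla^{g_\lambda}h(u)\in L^2(\R;\R^N).
\]
At a zero of $\mathcal F$ the operator $D_u\mathcal F$ is Fredholm. A non-zero $\eta$ orthogonal to its image solves a linear ODE, so it is continuous and nowhere zero. If no such $\eta$, at any zero of $\mathcal F$, is also orthogonal to the image of $D_\lambda\mathcal F$, then the Sard--Smale theorem gives $W^u(p)\pitchfork W^s(q)$ for a residual set of $\lambda$.

\section{Setup: the discrete action and linking}\label{sec:setup}
\subsection{Construction of the generating function}

Choose $n\ge2$ so large that, everywhere on $\R^2$,
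\begin{equation}\label{eq:small}
\|D(\varphi_t\circ\varphi_{j/n}^{-1})-\mathrm{id}\|\le\tfrac12
\qquad\text{for }0\le j<n,\quad \tfrac jn\le t\le\tfrac{j+1}n .
\end{equation}
Put $\psi_j=\varphi_{(j+1)/n}\circ\varphi_{j/n}^{-1}$ and write $(X,Y)=\psi_j(x,y)$. As $\partial Y/\partial y\ge\frac12$, the pair $(x,Y)$ is a global system of coordinates. The form $(Y-y)\,dx+(x-X)\,dY$ is closed and compactly supported, so it has a compactly supported primitive $F_j(x,Y)$. Thus
\begin{equation}\label{eq:F}
\psi_j(x,y)=(X,Y)\iff
\begin{cases}Y-y=\partial_xF_j(x,Y),\\ x-X=\partial_YF_j(x,Y),\end{cases}
\end{equation}
and $1-\partial_x\partial_YF_j=\partial y/\partial Y>0$.

On $E=\R^{2n}$ take coordinates $(u_0,\dots,u_{2n-1})=(y_0,x_0,\dots,y_{n-1},x_{n-1})$, with cyclic indices, and define
\[
h(u)=\sum_{j=0}^{n-1}\bigl[y_{j+1}(x_{j+1}-x_j)+F_j(x_j,y_{j+1})\bigr].
\]
Its derivatives are
\begin{equation}\label{eq:dh}
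\begin{aligned}
\partial h/\partial x_j&=y_j-y_{j+1}+\partial_xF_j(x_j,y_{j+1}),\\
\partial h/\partial y_{j+1}&=x_{j+1}-x_j+\partial_YF_j(x_j,y_{j+1}).
\end{aligned}
\end{equation}
By \eqref{eq:F}, the critical points are the sequences $(x_j,y_j)=\varphi_{j/n}(p)$ with $\varphi(p)=p$.

Write $\partial_i=\partial/\partial u_i$. By \eqref{eq:dh}, $\partial_ih$ depends only on $u_{i-1},u_i,u_{i+1}$, and $(-1)^i\partial_i\partial_{i+1}h>0$. Integrating the Hessian along a segment, we obtain the \emph{twist property}: if $r$ is critical and $w_i=0$, then
\begin{equation}\label{eq:twist}
\partial_ih(r+w)=(-1)^i(\alpha w_{i+1}-\beta w_{i-1})\quad\text{for some }\alpha,\beta>0 .
\end{equation}

\subsection{Points of $E$ as loops}

To $w=(y_0,x_0,\dots)\in E$ associate the closed staircase $\gamma_w$ with successive vertices
\[
\dots,\ (x_j,y_j),\ (x_j,y_{j+1}),\ (x_{j+1},y_{j+1}),\ \dots
\]
Each edge is run through affinely in unit time, so that $\gamma_w$ is linear in $w$. The loop passes through $0$ exactly when $w$ lies in the closed set
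\[
Z=\bigcup_iZ_i,\qquad Z_i=\{w\mid w_i=0,\ w_{i-1}w_{i+1}\le0\}.
\]
For $w\notin Z$ let $L(w)$ be the winding number of $\gamma_w$ about $0$. This is a locally constant function on $E\setminus Z$.

Put $c_i(w)=(-1)^iw_iw_{i+1}$. Let $N_+(w)$ and $N_-(w)$ be the numbers of positive and negative terms among $c_0(w),\dots,c_{2n-1}(w)$. Suppose that no coordinate of $w$ vanishes. Counting the crossings of $\gamma_w$ with the horizontal axis gives $2L(w)=\frac12\sum_j\sgn x_j\,(\sgn y_{j+1}-\sgn y_j)=\frac12(N_--N_+)$, that is,
\begin{equation}\label{eq:count}
2L(w)=n-N_+(w)=N_-(w)-n .
\end{equation}

\begin{lem}\label{lem:link}
If $p\ne q$ are critical points of $h$, then $p-q\notin Z$ and $L(p-q)=\frac12\lk(p,q)$.
\end{lem}
\begin{proof}
Let $\delta(t)=\varphi_t(p)-\varphi_t(q)\neq0$. By \eqref{eq:small}, for $t\in[j/n,(j+1)/n]$ this path stays in the closed disc of centre $\delta(j/n)$ and radius $\frac12|\delta(j/n)|$. The two edges of $\gamma_{p-q}$ from $\delta(j/n)$ to $\delta((j+1)/n)$ lie in the same disc. These discs miss $0$, so $\delta$ and $\gamma_{p-q}$ are homotopic in $\R^2\setminus\{0\}$.
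\end{proof}

\subsection{The discrete action as a GFQI}

Take $z=(x_0,y_0)$ as base variable and $\xi=(x_{j+1}-x_j,\ y_{j+1}-y_0)_{0\le j\le n-2}$ as fibre variable. Then
\begin{equation}\label{eq:split}
h=Q_0(\xi)+f(z,\xi),\qquad Q_0=\sum_{j=0}^{n-2}(y_{j+1}-y_0)(x_{j+1}-x_j),
\end{equation}
where $f$ is the sum of the $F_j$. The form $Q_0$ is non-degenerate of index $n-1$. The functions $f$ and $\nabla f$ are bounded, and the support of $f$ meets each set $\{|\xi|\le R\}$ in a compact set.

\begin{lem}\label{lem:gfqi}
The function $h$ is gauge equivalent to a GFQI for $\varphi$ with quadratic form $Q_0$. In particular $\CZ(p)=\Ind_h(p)-n$.
\end{lem}
\begin{proof}
The fibre-critical set is given by $\partial_2h=\dots=\partial_{2n-1}h=0$. These equations are regular, since their Jacobian in $u_1,\dots,u_{2n-2}$ is triangular with non-zero diagonal. Set $y=y_1-\partial_xF_0(x_0,y_1)$ and $X=x_{n-1}-\partial_YF_{n-1}(x_{n-1},y_0)$. By \eqref{eq:F} and \eqref{eq:dh}, the equations say that $\psi_0,\dots,\psi_{n-1}$ successively map
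\[
(x_0,y)\mapsto(x_1,y_1)\mapsto\dots\mapsto(x_{n-1},y_{n-1})\mapsto(X,y_0).
\]
Their solutions are thus parametrised by $(x_0,y)\in\R^2$, and at a solution $\partial_zh=(y_0-y,\ x_0-X)$. Hence $h$ generates $\varphi$.

We cut off $f$ by Moser's method. Let $\chi(\xi)\in[0,1]$ have compact support, with $|\nabla\chi|\le1$ and $\chi=1$ for $|\xi|\le R$. Put $h_s=h-s(1-\chi)f$ for $s\in[0,1]$. If $R$ is large, $|\nabla_\xi h_s|\ge1$ on $\{|\xi|\ge R\}$. The vertical vector field $(1-\chi)f\,\nabla_\xi h_s/|\nabla_\xi h_s|^2$, extended by zero, is then smooth and bounded, and its flow $\Phi_s$ satisfies $h_s\circ\Phi_s=h$. So $h$ is gauge equivalent to the GFQI $h_1=Q_0+\chi f$. The last claim follows from \eqref{eq:CZ}.
\end{proof}

\paragraph{Palais--Smale condition.}
By \eqref{eq:split}, $\xi$ is bounded on any set where $\nabla h$ is bounded, and in particular on $\Crit(h)$. Suppose that $\nabla h\to0$ along a sequence with no convergent subsequence. Then $|z|\to\infty$, so $h=Q_0$ near all but finitely many terms. It follows that $\xi\to0$ and $h\to0$. Thus $h$ is Palais--Smale at all non-zero levels, for any metric uniformly equivalent to the Euclidean one.

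\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{The walls}

\begin{defn}
The \emph{wall} of a critical point $r$ is the set $r+Z$. Let $\Omega\subset E$ be the complement of the union of all walls. A Riemannian metric on $E$ is \emph{adapted} if it is uniformly equivalent to the Euclidean metric and equals it at every point outside $\Omega$.
\end{defn}

Fix an adapted metric and let $\theta^t$ be the negative gradient flow of $h$. It is complete, as $\nabla h$ grows at most linearly.

\begin{lem}\label{lem:mono}
Let $r$ be a critical point and $T>0$. If neither $u$ nor $\theta^Tu$ lies on the wall of $r$, then $L(u-r)\le L(\theta^Tu-r)$.
\end{lem}
\begin{proof}
Both sides are locally constant in $u$. The orbits that meet an affine subspace of codimension two fill a set of measure zero. So we may assume that no two coordinates of $w(t)=\theta^tu-r$ ever vanish together.

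Consider a time at which $w\in Z$. Exactly one coordinate $w_i$ vanishes, and $w_{i-1}w_{i+1}<0$. The metric at $r+w$ is Euclidean, so $\dot w_i=-\partial_ih(r+w)$, and \eqref{eq:twist} gives
\[
\dot c_{i-1}=\alpha w_{i-1}w_{i+1}-\beta w_{i-1}^2<0,\qquad
\dot c_i=\beta w_{i-1}w_{i+1}-\alpha w_{i+1}^2<0 .
\]
These two terms pass from positive to negative while the others keep their signs. Such a time is therefore isolated, and $L(w)$ increases by $1$ across it, by \eqref{eq:count}. At all other times $L(w)$ is locally constant.
\end{proof}

\subsection{Existence of the filtration}

The next lemma is the main step.

\begin{lem}\label{lem:diag}
Let $r$ be a non-degenerate critical point and let $u$ lie off its wall. Then
\[
\begin{aligned}
2L(u-r)&\le-\CZ(r)&&\text{if }u\in W^s(r),\\
2L(u-r)&\ge-\CZ(r)&&\text{if }u\in W^u(r).
\end{aligned}
\]
\end{lem}
\begin{proof}
Let $d=\Ind_h(r)=\dim W^u(r)$, so that $-\CZ(r)=n-d$. Let $U$ be an open ball about $u$ which misses the wall of $r$. Then $L(\,\cdot-r)$ is constant on $U$, and $r\notin U$.

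Suppose $u\in W^s(r)$. Like any $d$-dimensional subspace, $T_rW^u(r)$ has a complement $V$ defined by the vanishing of $d$ of the coordinates. By Lemma~\ref{lem:incl}, for some $T>0$ the open set $\theta^T(U)$ contains a point $r+w$ with $w\in V$. We have $w\ne0$, because $r$ is a rest point outside $U$.

Start at a non-zero coordinate of $w$ and go once round the cycle of indices in increasing order. Replace each zero coordinate $w_j$ by a small non-zero number, with the sign that makes $c_{j-1}$ positive. This gives a vector $w'$ with no zero coordinate, such that $r+w'\in\theta^T(U)$ and $N_+(w')\ge d$. By Lemma~\ref{lem:mono} and \eqref{eq:count},
\[
2L(u-r)\le2L(w')=n-N_+(w')\le n-d .
\]

If $u\in W^u(r)$, apply Lemma~\ref{lem:incl} to the reversed flow, with $2n-d$ in place of $d$, and make the terms $c_{j-1}$ negative. This gives $r+w'\in\theta^{-T}(U)$ with $N_-(w')\ge2n-d$. Hence $2L(u-r)\ge2L(w')=N_-(w')-n\ge n-d$.
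\end{proof}

\begin{prp}\label{prp:star}
Property $(\star)$ holds for $h$ and every adapted metric.
\end{prp}
\begin{proof}
Let $u(t)$ run from $p$ to $q$, and let $r$ be critical. By Lemma~\ref{lem:link}, if $r\ne p$ then $L(u(-T)-r)$ is defined and equals $I(p\otimes r)$ for large $T$. Likewise, if $r\neq q$ then $L(u(T)-r)=I(q\otimes r)$ for large $T$. For $r\notin\{p,q\}$ the claim is therefore Lemma~\ref{lem:mono}.

Lemma~\ref{lem:diag}, applied to $u(-T)\in W^s(q)$ and to $u(T)\in W^u(p)$, gives
\[
I(p\otimes q)\le-\CZ(q)/2,\qquad -\CZ(p)/2\le I(q\otimes p).
\]
Take integer parts. Since $\lfloor-\CZ/2\rfloor=-\lceil\CZ/2\rceil$, we obtain the cases $r=q$ and $r=p$.
\end{proof}

\subsection{The Morse--Smale condition}

\begin{lem}\label{lem:omega}
The set $\Omega$ is open. For any adapted metric, every non-constant gradient line issuing from a non-degenerate critical point $p$ meets $\Omega$.
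\end{lem}
\begin{proof}
If $u\in r+Z$, the loops $\gamma_u$ and $\gamma_r$ meet. As $\xi$ is bounded on $\Crit(h)$, the loops $\gamma_r$ have uniformly bounded diameter, so a bound on $u$ gives a bound on $r$. Hence $C+Z$ is closed for every closed $C\subset\Crit(h)$. Taking $C=\Crit(h)$ shows that $\Omega$ is open. Taking $C=\Crit(h)\setminus\{p\}$ shows, with Lemma~\ref{lem:link}, that some neighbourhood of $p$ meets no wall other than that of $p$.

So if a gradient line $u(t)$ issuing from $p$ avoids $\Omega$, then $w(t)=u(t)-p$ lies in $Z$ for all $t$ near $-\infty$. The $Z_i$ are closed and finite in number, so $w$ stays in a single $Z_i$ during some open interval. There $\dot w_i=0$, and \eqref{eq:twist} gives $\alpha w_{i+1}=\beta w_{i-1}$. Since $w_{i-1}w_{i+1}\le0$, this forces $w_{i+1}=0$. Thus $w$ stays in $Z_{i+1}$ during the same interval. By induction $w=0$ there, and the line is constant.
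\end{proof}

\begin{prp}\label{prp:MS}
There is an adapted metric for which $h$ is Morse--Smale.
\end{prp}
\begin{proof}
For each open ball with rational centre and radius and with closure in $\Omega$, choose a smooth $\rho\ge0$ which is positive exactly on that ball. Let $B_1,B_2,\dots$ list the products $\rho A$, where $A$ runs over a basis of the symmetric matrices, rescaled so that $\|B_m\|_{C^m}\le2^{-m-1}$. For $\lambda$ in the open unit ball of $\ell^2$ put $G_\lambda=\mathrm{id}+\sum_m\lambda_mB_m$. The metric $g_\lambda=\langle G_\lambda^{-1}\cdot,\cdot\rangle$ is adapted, and $\nabla^{g_\lambda}h=G_\lambda\nabla h$.

We check the criterion of Section~\ref{sec:morse}. Let $\mathcal F(\lambda,u)=0$ and let $\eta\neq0$ be orthogonal to the image of $D_u\mathcal F$. By Lemma~\ref{lem:omega}, $u(t_0)\in\Omega$ for some $t_0$. The vectors $\eta(t_0)$ and $\nabla h(u(t_0))$ are non-zero, so $\langle\eta(t_0),A\nabla h(u(t_0))\rangle\ne0$ for some $A$ in the basis. Since $h$ strictly decreases along $u$, the line visits a small ball containing $u(t_0)$ only at times near $t_0$. For the corresponding $B_m$ we get
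\[
\Bigl\langle\eta,\frac{\partial\mathcal F}{\partial\lambda_m}\Bigr\rangle_{L^2}
=\int_\R\langle\eta,B_m(u)\nabla h(u)\rangle\,dt\ne0 ,
\]
as required. Non-degenerate critical points are isolated, hence countable. So a residual set of $\lambda$ works for all pairs $p\ne q$ at once. For $p=q$ transversality is automatic.
\end{proof}

\subsection{Extension to GFQIs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g_0$ be the metric of Proposition~\ref{prp:MS}. The pair $(h,g_0)$ is Palais--Smale and Morse--Smale, and it satisfies $(\star)$ by Proposition~\ref{prp:star}. By Lemma~\ref{lem:gfqi} and Theorem~\ref{thm:unique},
\[
S\oplus Q=(h\oplus Q')\circ\Psi
\]
for some non-degenerate quadratic forms $Q,Q'$ and a gauge equivalence $\Psi$.

Let $g_1$ be the product of $g_0$ with the Euclidean metric on the domain of $Q'$. The flow of $(h\oplus Q',g_1)$ is the product of $\theta^t$ with a hyperbolic linear flow. This pair is therefore Palais--Smale and Morse--Smale, and its gradient lines between critical points are those of $h$, lying in $E\times\{0\}$.

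Finally put $g=\Psi^*g_1$. The isometry $\Psi$ transports all these properties to $(S\oplus Q,g)$. It matches critical points that lie over the same fixed point of $\varphi$, so it preserves $I$. Hence $(S\oplus Q,g)$ satisfies $(\star)$, and $I$ is an increasing filtration.
\end{proof}

\end{document}
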